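\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[What Replaces Gaussians]{What Replaces Gaussians In Adjoint Fourier Restriction Inequalities For Paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $d\ge2$ and put $n=d-1$. The paraboloid in $\R^d$ is parametrized by
\[Y=Y(y)=(y,|y|^2/2),\qquad y\in\R^n,\]
and carries the image $\sigma$ of Lebesgue measure. We regard functions on it as functions of $y$, and write
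\[\E f(X)=\widehat{f\sigma}(X)=\int_{\R^n}e^{-iX\cdot Y}f(y)\,dy.\]
The adjoint Fourier restriction inequality is
\begin{equation}\label{ext}
\norm{\E f}_q\le K_p\norm f_p,\qquad q=\beta p',\qquad \beta=\frac{d+1}{d-1}.
\end{equation}
The optimal constant $K_p$ is finite for $1\le p\le2$ and for some larger $p$. Nonzero functions that achieve equality are called extremizers. They are permuted by the \emph{symmetries}
\[f(y)\mapsto c\,e^{iX_0\cdot Y}f(\varrho y+y_0),\qquad 0\ne c\in\C,\ X_0\in\R^d,\ \varrho>0,\ y_0\in\R^n.\]

For $p=2$, radial Gaussians are extremizers when $d=2,3$ \cite{foschi},\cite{HZ}, and are conjectured to be so for all $d$. They are always local extremizers \cite{GN}. For mixed norms, local extremality has been decided apart from some threshold exponents \cite{GNO}.

Less is known for $p\ne2$. Christ and Quilodr\'an \cite{CQ} proved that, for $1<p<2d/(d-1)$, radial Gaussians are critical points of \eqref{ext} only when $p=2$. They also proved that these functions are critical for the mixed norm inequalities based on $L^2$. Carneiro, Oliveira and Sousa \cite{COS} showed that the standard Gaussian is never critical for the analogue of \eqref{ext} on a hyperbolic paraboloid. Stovall \cite{stovall} proved that extremizers of \eqref{ext} exist for $p>1$ whenever the inequality holds for some larger exponent, and in particular for $1<p\le2$. To our knowledge, there has been no $p\notin\{1,2\}$ for which they were known to be unique or radial, or for which their shape had been described.

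We first decide criticality for all Gaussians, all mixed norms and all signatures. We then determine what replaces Gaussians when $p$ is close to $1$.

For an invertible real symmetric $n\times n$ matrix $S$ and $p,q,r\in(1,\infty)$, set
\[\E_Sf(x,t)=\int_{\R^n}e^{-ix\cdot y-it\,y\cdot Sy/2}f(y)\,dy,\qquad
\Psi(f)=\frac{\norm{\E_Sf}_{L^r_tL^q_x}^r}{\norm f_p^r}.\]
A Gaussian is any function $c\exp(-\frac12y\cdot Ay+v\cdot y)$ with $c\ne0$, $v\in\C^n$, and $A$ complex symmetric with positive definite real part. The functional $\Psi$ is finite on Gaussians exactly when
\begin{equation}\label{finite}
nr\big(\tfrac12-\tfrac1q\big)>1,
\end{equation}
and the dispersive estimate then makes it finite on all nonzero Schwartz functions. As in \cite{CQ}, $f$ is a critical point if $\Psi(f+\eps g)=\Psi(f)+o(|\eps|)$ for each Schwartz function $g$.

\begin{theorem}\label{thm:gauss}
Assume \eqref{finite}. A Gaussian with matrix $A$ is a critical point of $\Psi$ if and only if
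\[p=2,\qquad \frac2r+\frac nq=\frac n2,\qquad A\in\C S.\]
\end{theorem}

The last condition forces $S$ to be definite. Thus Theorem~\ref{thm:gauss} contains the main theorems of \cite{CQ} and \cite{COS}.

Let $\mathcal P$ be the class of probability densities $a$ on $\R^n$ that are $O(e^{-|y|})$. For $a\in\mathcal P$, let $h(a)=-\int a\log a$, let $\Sigma_a$ be the covariance matrix of $Y$ under $a$, and put
\[\Lambda(a)=(2\pi)^{d/2}(\det\Sigma_a)^{-1/2}e^{\beta h(a)}.\]
Among the densities proportional to $\exp(-\frac12(|y|^2-\kappa)^2)$ there is exactly one under which $|y|^2$ has variance $1/\beta$ (Lemma~\ref{lem:ode}). Call it $a_*$. Its parameter $\kappa_*$ is positive, so $a_*$ is largest on a sphere rather than at the origin.

\begin{theorem}\label{thm:unique}
For each $d\ge2$ there is $p_d>1$ such that, for $1<p<p_d$, inequality \eqref{ext} has exactly one extremizer up to symmetries. It has a real-valued radial representative $f_p$, and these can be chosen so that
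\[f_p\to a_*\ \text{ in }L^1\cap L^\infty,\qquad q^{d/2}K_p^q\to\Lambda(a_*)\qquad\text{as }p\to1.\]
\end{theorem}

In particular, $|f_p|$ is not radially decreasing for $p$ near $1$. When $q$ is even, the order of decay can be found without assuming that $p$ is near $1$.

\begin{theorem}\label{thm:decay}
Let $1<p<2$, suppose that $q=\beta p'=2k$ with $k$ an integer, and put
\[\alpha=2-\frac{2\log(p-1)}{\log k}>2.\]
Every critical point $f\in L^p$ of \eqref{ext} satisfies $e^{c|y|^\alpha}f\in L^p$ for some $c>0$. If $d\ge3$, every extremizer also satisfies $|f|\ge ce^{-C|y|^\alpha}$ almost everywhere, for some $c,C>0$.
\end{theorem}

The formula gives $\alpha=2$ at $p=2$, and $\alpha\to4$ as $p\to1$, in agreement with Theorem~\ref{thm:unique}. One would like to know uniqueness and radial symmetry for all $1<p\le2$. We do not prove this. Our argument gives no numerical value for $p_d$, and it leaves open the conjecture for $p=2$, $d\ge4$.

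Section~\ref{sec:gauss} starts from the Gaussian calculation of \cite{CQ}, and uses polynomial approximation as \cite{COS} does. Lemma~\ref{lem:tri} is in the spirit of the use of sharp constants in entropy power inequalities \cite{BC}. The argument with truncated weights in Section~\ref{sec:even} is adapted from \cite{EHL} and \cite{HS}.

\section{Euler-Lagrange Equations}

Write $u=\E_Sf$ and $u_t=u(\cdot,t)$. By the first order expansion of mixed norms in \cite[\S2]{CQ}, $f$ is critical if and only if, for some constant $\lambda$ and all $g$,
\begin{equation}\label{EL}
\iint\norm{u_t}_q^{r-q}|u|^{q-2}u\,\overline{\E_Sg}\,dx\,dt=\lambda\int|f|^{p-2}f\,\bar g\,dy.
\end{equation}
The choice $g=f$ shows that $\lambda>0$. For an extremizer of \eqref{ext} with $\norm f_p=1$, the equation holds for all $g\in L^p$, with $S=I$, $r=q$ and $\lambda=K_p^q$.

Uniqueness will rest on the following consequence.

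\begin{lemma}\label{lem:two}
Let $1<p<2$. Let $f=|f|\omega$ and $\tilde f=|\tilde f|\tilde\omega$ be extremizers of norm $1$, where $|\omega|=|\tilde\omega|=1$. Put $u=\E f$, $\tilde u=\E\tilde f$ and $M=\max(|f|,|\tilde f|)$. Then
\begin{multline*}
\int M^{p-2}\Big((p-1)(|f|-|\tilde f|)^2+|f\tilde f|\,|\omega-\tilde\omega|^2\Big)\\
\le K_p^{-q}\int\max(|u|,|\tilde u|)^{q-2}\Big(q(|u|-|\tilde u|)^2+|u-\tilde u|^2\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Subtract the two equations \eqref{EL} with $g=f-\tilde f$, and take real parts. For $z=|z|\omega$ and $w=|w|\tilde\omega$, the quantity $\Re\big[(|z|^{s-2}z-|w|^{s-2}w)\overline{(z-w)}\big]$ equals
\[(|z|^{s-1}-|w|^{s-1})(|z|-|w|)+\tfrac12(|z|^{s-2}+|w|^{s-2})|zw|\,|\omega-\tilde\omega|^2.\]
Bound this below for $s=p$ and above for $s=q$, using the mean value theorem and $|zw|\,|\omega-\tilde\omega|^2\le|z-w|^2$.
\end{proof}

\section{The case of Gaussians}\label{sec:gauss}

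Here we prove Theorem~\ref{thm:gauss}. Translations, and multiplication by constants or characters, preserve $\Psi$. A linear change of variables multiplies $\Psi$ by a constant and applies the same congruence to $A$ and $S$. So we may assume that $f=\exp(-\frac12y\cdot(I+iB)y)$, with $B$ real and symmetric. Note that $q>2$ by \eqref{finite}. Set
\[J=B+tS,\qquad R(t)=(q-1-iJ)^{-1},\qquad \gamma=\tfrac r2\big(\tfrac12-\tfrac1q\big).\]
Powers of determinants are defined by taking principal powers of eigenvalues. Then
\[u=(2\pi)^{n/2}\det(1+iJ)^{-1/2}\exp\big(-\tfrac12x\cdot(1+iJ)^{-1}x\big).\]
Since $1+iJ-(1+J^2)R=(q-2)(qR-1)$, Gaussian integration gives
\[\norm{u_t}_q^{r-q}\int e^{ix\cdot y+it\,y\cdot Sy/2}|u|^{q-2}u\,dx
=c\,w(t)f(y)e^{\frac12(q-2)y\cdot(qR(t)-1)y},\]
where $c>0$ and
\[w(t)=\det(1+J^2)^{-\gamma}\det(1-iJ)^{1/2}\det(q-1-iJ)^{-1/2}.\]
The right side is $O(|w(t)|)$ uniformly in $y$, and $w\in L^1$ by \eqref{finite}. So Fubini's theorem applies in \eqref{EL}. After the substitution $z=\sqrt{q(q-2)}\,y$, we find that $f$ is critical if and only if $\int w\ne0$ and
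\begin{equation}\label{key}
\ell\big(e^{z\cdot R(t)z/2}\big)=e^{\rho\,z\cdot z/2},\qquad\text{where}\quad
\ell(\varphi)=\frac{\int\varphi w\,dt}{\int w\,dt},\quad\rho=\frac{q-p}{q(q-2)}.
\end{equation}
Both sides are entire, so \eqref{key} then holds for all $z\in\C^n$.

Suppose that $f$ is critical. Take $z=ix$ with $x\in\R^n$ and $|x|\to\infty$. Since $\Re R(t)$ is positive definite, the left side of \eqref{key} tends to zero. Hence $\rho>0$.

Put $T=q-1-iB$. The function $e_t=e^{z\cdot R(t)z/2}$ satisfies $(z-T\nabla)e_t=-itS\nabla e_t$. It is therefore annihilated by the operators
\[(S\nabla)_j(z-T\nabla)_l-(S\nabla)_l(z-T\nabla)_j,\]
which do not involve $t$. By \eqref{key}, these also annihilate $e^{\rho z\cdot z/2}$. The terms quadratic in $z$ then say that $(I-\rho T)z$ is parallel to $Sz$ for every $z$. Thus $I-\rho T=\zeta S$ for some $\zeta\in\C$. That is,
\begin{equation}\label{parallel}
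\rho B=(\Im\zeta)S,\qquad (1-\rho(q-1))I=(\Re\zeta)S.
\end{equation}
After a translation in $t$ we may assume that $B=0$. Taking $z$ along an eigenvector of $S$, with eigenvalue $s$, gives
\begin{equation}\label{moments}
\ell\big((q-1-its)^{-j}\big)=\rho^j\qquad(j\ge0).
\end{equation}
Multiply by $(q-1)^j$ and let $j\to\infty$. Dominated convergence yields $\rho(q-1)<1$. By \eqref{parallel}, $S$ is scalar, and so $A\in\C S$.

Rescale $t$ so that $J=tI$. With $\mu=n\gamma$,
\[w(t)=(1+it)^{-\mu}(1-it)^{n/2-\mu}(q-1-it)^{-n/2}.\]
The function $(q-1-it)^{-1}$ maps the upper half-plane conformally onto a disc, and takes the value $\rho$ at an interior point $t_*$. By \eqref{moments} and polynomial approximation on that disc, $\ell(\varphi)=\varphi(t_*)$ for every $\varphi$ that is holomorphic in the half-plane and continuous on its closure, including $\infty$. Apply this to
\[\varphi_N=(1-it)^{\mu-n/2-N}(q-1-it)^{n/2},\qquad N>\mu.\]
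Cauchy's beta integral is
\[\int\varphi_Nw\,dt=\int_\R(1+it)^{-\mu}(1-it)^{-N}dt=\pi\,2^{2-\mu-N}\frac{\Gamma(\mu+N-1)}{\Gamma(\mu)\Gamma(N)}.\]
Therefore
\[\frac1{1-it_*}=\frac{\ell(\varphi_{N+1})}{\ell(\varphi_N)}=\frac{\mu+N-1}{2N}\qquad\text{for all }N>\mu.\]
This forces $\mu=1$ and $t_*=i$. The first equation is $2/r+n/q=n/2$. The second is $\rho=1/q$, which means $p=2$.

Conversely, under the three conditions of the theorem we may again take $J=tI$. Then $w=O(|t|^{-2})$, and its only singularity in the upper half-plane is a simple pole at $t=i$, where $R=1/q=\rho$. The residue theorem gives $\int w\ne0$ and \eqref{key}. \qed

\section{The limiting case $p=1$}

We now study $\Lambda$, which is invariant under translations, rotations and dilations of $a$. Put $\tau=|y|^2$ and $\nu=n/2$, so that $1/\beta=\nu/(\nu+1)$. Let $b(\kappa)$ and $v(\kappa)=b'(\kappa)$ be the mean and variance of $\tau$ under the density proportional to $\exp(-\frac12(\tau-\kappa)^2)$ on $\R^n$. The third and fourth cumulants of $\tau$ are $v'$ and $v''$.

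\begin{lemma}\label{lem:ode}
The equation $v(\kappa)=1/\beta$ has exactly one solution $\kappa_*$. Moreover $\kappa_*>0$ and $v'(\kappa_*)>0$.
\end{lemma}

\begin{proof}
The law of $\tau$ has density proportional to $\tau^{\nu-1}e^{\kappa\tau-\tau^2/2}$. One integration by parts, followed by differentiation in $\kappa$, gives
\begin{equation}\label{ode}
v=\nu+\kappa b-b^2,\qquad v'=b(1-v)-\frac{v(\nu-v)}b,\qquad v''=2v(1-v)+(\kappa-2b)v'.
\end{equation}
Also $v\to0$ as $\kappa\to-\infty$, and $v\to1$ as $\kappa\to+\infty$. So $v'>0$ at arbitrarily negative points. By the third equation, $v'$ then stays positive up to and including the first point, if any, at which $v=1$. Wherever $v=1$ we have $v'=(1-\nu)/b$. So if $v$ reaches $1$, then $\nu<1$, and $v>1$ from there on. Thus $\{v<1\}$ is an interval on which $v$ increases from $0$ to $1$ with positive derivative.

At $\kappa=0$ we have $\Ex\tau^2=\nu$ and $\Ex\tau^3=(\nu+1)b$. Cauchy--Schwarz gives $\nu^2<(\nu+1)b^2$, so $v(0)=\nu-b^2<1/\beta$. Hence $\kappa_*>0$.
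\end{proof}

\begin{proposition}\label{prop:limit}
If $a$ maximizes $\Lambda$ over $\mathcal P$, then $a=\varrho^na_*(\varrho y+y_0)$ for some $\varrho>0$ and $y_0$. Moreover, with $\bar Y=\Ex_aY$,
\begin{equation}\label{gibbs}
\beta\log a=\mathrm{const}-\tfrac12(Y-\bar Y)\cdot\Sigma_a^{-1}(Y-\bar Y).
\end{equation}
\end{proposition}

\begin{proof}
For positive definite $H$ and $Z\in\R^d$, consider
\[\beta h(a)+\tfrac12\log\det H-\tfrac12\Ex_a\big[(Y-Z)\cdot H(Y-Z)\big].\]
Its maximum over $(H,Z)$ is attained at $(\Sigma_a^{-1},\bar Y)$, and equals $\log\Lambda(a)$ plus a constant. By Jensen's inequality, its maximum over $a$ is $\beta\log I(H,Z)$, where
\[I(H,Z)=(\det H)^{1/(2\beta)}\int e^{-(Y-Z)\cdot H(Y-Z)/(2\beta)}dy,\]
and is attained only when $a$ is proportional to this integrand. So a maximizer $a$ satisfies \eqref{gibbs}, and $(\Sigma_a^{-1},\bar Y)$ maximizes $I$.

Translate so that $y$ and $\tau$ are uncorrelated, and rotate so that $\Sigma_a$ is diagonal. Then
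\[a\propto\exp\Big(-c_0(\tau-b)^2-\sum_jc_j(y_j-m_j)^2\Big),\]
where $b=\Ex_a\tau$, $m=\Ex_ay$, $c_0^{-1}=2\beta\Var_a\tau$ and $c_j^{-1}=2\beta\Var_ay_j$.

We claim that $m=0$. Keep the $c_j$ fixed. As a function of $(m,b)$, $I$ is a constant multiple of the expectation of $e^{-c_0(|y|^2-b)^2}$, where the $y_j$ are now independent normal variables with means $m_j$ and variances $1/(2c_j)$. Call this expectation $G(b)$ when $m=0$. The Laplace transform of $y_j^2$ is
\[(1+\zeta/c_j)^{-1/2}\exp\Big(c_jm_j^2\big((1+\zeta/c_j)^{-1}-1\big)\Big).\]
The second factor is the Laplace transform of a compound Poisson variable with exponential jumps. So for $m\ne0$ the expectation equals $\Ex\,G(b-P)$, where the law of $P$ has a nonzero absolutely continuous part. Since $G$ is real analytic and tends to zero at infinity, $\Ex\,G(b-P)<\max G$. This contradicts maximality.

Integration by parts now gives $1=4c_0\Ex_a[(\tau-b)y_j^2]+1/\beta$ for each $j$. Hence $\tau$ is uncorrelated under $a$ with
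\[D(y)=\sum_j(\bar c-c_j)y_j^2,\qquad \bar c=\frac1n\sum_{j=1}^nc_j.\]
On the other hand $\Ex_a[D\mid\tau]=\tau L'(\tau)$, where $L(\tau)$ is the logarithm of the average of $e^{\tau D}$ over the unit sphere. If $D\not\equiv0$, then $L$ is strictly convex with $L'(0)=0$. Then $\tau L'(\tau)$ is strictly increasing, and has positive covariance with $\tau$. Hence $D\equiv0$ and $a$ is radial. Dilate so that $c_0=\frac12$. Then $\Var_a\tau=1/\beta$, and Lemma~\ref{lem:ode} gives $a=a_*$.
\end{proof}

Proposition~\ref{prop:conv} will show that a maximizer exists, so that $a_*$ is one. From now on $\Ex$, $\bar Y$, $\Sigma$, $b$ and $v$ refer to $a_*$ unless stated otherwise. Put
\[W=\Sigma^{-1/2}(Y-\bar Y)=(z,s),\qquad z=y\sqrt{n/b},\qquad s=(\tau-b)/\sqrt v.\]
For real $\psi\in L^2(a_*)$ with $\Ex\psi=0$, define
\[\Q(\psi)=\beta\Ex\psi^2-|\Ex\psi W|^2-\tfrac12|\Ex\psi\,W\otimes W|^2,\]
where the last norm is the Hilbert--Schmidt norm.

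\begin{lemma}\label{lem:hess}
Suppose that $a_*$ maximizes $\Lambda$. Then $\Q\ge0$, and the kernel of $\Q$ is spanned by the $d$ components of $\psi_*=a_*^{-1}(\nabla a_*,\operatorname{div}(ya_*))$.
\end{lemma}

\begin{proof}
The second derivative of $\log\Lambda(a_*(1+\eps\psi))$ at $\eps=0$ is $-\Q(\psi)$. So $\Q\ge0$, first for bounded $\psi$ and then by density. The components of $\psi_*$ are linearly independent, and lie in the kernel because $\Lambda$ is invariant under translations and dilations.

Every element of the kernel is a polynomial of degree at most two in $W$ with mean zero. Under $O(n)$, the space of such polynomials has three isotypic parts:
\[\operatorname{span}(s,s^2-1),\qquad\operatorname{span}(z_j,sz_j),\qquad\text{the traceless quadratic forms in }z.\]
The first two have multiplicity two. The third is irreducible, and is absent if $n=1$. The kernel is invariant. So its dimension is at most $1+n$, provided that $\Q$ does not vanish identically on any of the three parts.

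Put $t^2=v/b^2$. At $\kappa_*$, \eqref{ode} gives $0<\kappa_*b=b^2-\nu v$. Thus $t^2<1/\nu=\beta-1$ and $\kappa_*<b$.

For $\psi=z_1$, we get $\Q=\beta-1-t^2>0$.

For $\psi=z_1z_2$, we have $e:=\Ex\psi^2=(1+t^2)/\beta<1$, and $\Q=e(\beta-e)>0$.

Finally, $\psi=s^2-1-(\Ex s^3)s$ is orthogonal to $1$, to $s$ and to each $z_j^2$. So $\Q=e(\beta-e/2)$, with $e=\Ex\psi^2$. By \eqref{ode} and $v'>0$,
\[e\le\Ex s^4-1=2+v''/v^2<2/v=2\beta,\]
and again $\Q>0$.
\end{proof}

\section{The case of $p$ close to $1$}

In this section $q=\beta p'$ is large, $\eps=q^{-1/2}$, $K=K_p$ and $\br\cdot=1+|\cdot|$. The positive constants $C,c$ do not depend on $p$.

For $a\in\mathcal P$ we have $\norm a_p^{-q}\to e^{\beta h(a)}$ and $|\E a(\eps\xi)|^q\to e^{-\xi\cdot\Sigma_a\xi/2}$ as $p\to1$. By Fatou's lemma,
\begin{equation}\label{lower}
\liminf_{p\to1}q^{d/2}K^q\ge\Lambda(a).
\end{equation}

Define $p_0\in(1,2]$ by $\beta p_0'=6$. Put $\vartheta=6/q$, so that $1/p=1-\vartheta+\vartheta/p_0$. The first lemma transfers information to the fixed exponent $p_0$.

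\begin{lemma}\label{lem:tri}
For $g_1,g_2,g_3\in L^p$,
\[\Big\|\prod_i\E g_i\Big\|_{q/3}\le C^{1/q}K^3\prod_i\norm{g_i}_p^{p(1-\vartheta)}\,\Big\|\prod_i\E\big(|g_i|^{p/p_0}\big)\Big\|_2^\vartheta.\]
\end{lemma}

\begin{proof}
We may assume that the $g_i$ are bounded with compact support. The convolution $H=g_1\sigma*g_2\sigma*g_3\sigma$ is a function, whose value at each point is the integral of $\prod g_i(y_i)$ against a positive measure. Let $H_1$ and $H_0$ be the corresponding convolutions of the functions $|g_i|^p$ and $|g_i|^{p/p_0}$. H\"older's inequality gives $|H|\le H_1^{1-\vartheta}H_0^\vartheta$. Hence, with $s=q/3$,
\[\norm H_{s'}\le\norm{H_1}_1^{1-\vartheta}\norm{H_0}_2^\vartheta.\]
Beckner's inequality \cite{beckner} states that, for $s\ge2$,
\[\norm{\widehat H}_s\le(2\pi)^{d/s}\big(s'^{1/s'}s^{-1/s}\big)^{d/2}\norm H_{s'}.\]
The constant is at most $(Cq^{-d/2})^{3/q}$, and hence at most $C^{1/q}K^3$ by \eqref{lower}. Plancherel's theorem, applied to $H_0$, completes the proof.
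\end{proof}

\begin{lemma}\label{lem:tail}
Let $f$ be an extremizer with $\norm f_p=1$. After a translation and a norm-preserving dilation,
\[m(R):=\int_{E_R}|f|^p\le CR^{-c}\quad\text{for all }R\ge1,\qquad E_R=\{|y|>R\}\cup\{|f|^p>R\}.\]
\end{lemma}

\begin{proof}
Put $\phi=|f|^{p/p_0}$, so that $\norm\phi_{p_0}=1$. Lemma~\ref{lem:tri} with all $g_i=f$ gives $\norm{\E\phi}_6\ge c$. Stovall's refined inequality \cite[Lemma 2.2]{stovall} states that, for $\norm\phi_{p_0}=1$,
\[\norm{\E\phi}_6\le C\sup_{Q}\sup_{l\ge0}\,2^{-cl}\,\norm{\phi}_{L^{p_0}(Q\cap\{|\phi|<2^l|Q|^{-1/p_0}\})}^{c},\]
where $Q$ runs over dyadic cubes. Move a nearly optimal $Q$ to the unit cube. Then $m(R_0)\le1-c_0$, for constants $R_0$ and $c_0\in(0,1)$.

Let $R$ be large, $\delta>0$ small and $R'=R^\delta\ge R_0$. Let $f_1,\phi_1$ be the restrictions of $f,\phi$ to the complement of $E_{R'}$, and let $f_2,\phi_2$ be their restrictions to $E_R$. We claim that
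\begin{equation}\label{orth}
\norm{\E\phi\cdot\E\phi_1\cdot\E\phi_2}_2\le CR^{-c}\norm{\phi_2}_{p_0}.
\end{equation}
The left side is a multiple of the $L^2$ norm of a convolution of positive measures. So we may replace $\phi_1$ by its majorant $\Gamma=eR'e^{-|y|^2/R'^2}$. Explicit calculation shows that, for $T\ge1$,
\[\norm{\E\Gamma}_\infty\le CR'^{d},\qquad\norm{\E\Gamma}_{L^6(|X|>T)}\le CR'^{d}T^{-c}.\]
By H\"older's inequality, the left side of \eqref{orth} is at most
\[CR'^d\big(T^{-c}\norm{\phi_2}_{p_0}+\norm{\E\phi_2}_{L^3(|X|\le T)}\big).\]

The part of $\phi_2$ on $\{|f|^p>R\}$ has $L^1$ norm at most $R^{-1/p_0'}\norm{\phi_2}_{p_0}$, since that set has measure at most $1/R$. The rest splits into $2n$ pieces, each supported where $\pm y_j\ge R/\sqrt n$ for one sign and one $j$. For any $g$ with such a support, Plancherel's theorem in all variables other than $X_j$ gives
\[\norm{\E g}_{L^2(|X|\le T)}\le C(T/R)^{1/2}\norm g_2.\]
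Interpolating with the $L^1\to L^\infty$ bound, we obtain $\norm{\E\phi_2}_{L^2(|X|\le T)}\le CT^CR^{-c}\norm{\phi_2}_{p_0}$. By the $L^{p_0}\to L^6$ bound, an estimate of the same form holds in $L^3$. Choosing $T$ to be a small power of $R$, and then $\delta$ small, proves \eqref{orth}.

Write $m=m(R)$, $m'=m(R')$ and $u=\E f$. Equation \eqref{EL} with $g=f_2$ gives $K^3m\le\norm{u^2\E f_2}_{q/3}$. Split one factor $u$ as $\E f_1+\E(f-f_1)$. Use Lemma~\ref{lem:tri} and \eqref{orth} for the first term, and H\"older's inequality with \eqref{ext} for the second. Since $1-m'\ge c_0$, the result is
\begin{equation}\label{rec}
m^{1/p'}\le(1-m')x+m'^{1/p},\qquad x=(C_1R^{-c_1})^{1/q},
\end{equation}
for constants $C_1\ge1$ and $c_1>0$. We may assume that $R$ is so large that $x\le1$.

If $x\ge\frac14$, use $m'^{1/p}\le m'+1/p'$ and $1-x\ge\frac12\log(1/x)$ to get
\[m\le e\,x^{c_0p'/2}=e\,(C_1R^{-c_1})^{c_0/(2\beta)}.\]
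Choose $C_2,c_2$ so that this reads $m\le C_2R^{-c_2}$, enlarging $C_2$ to cover the bounded range of $R$ that was set aside.

If $x<\frac14$, then $R^{c_1}>4^q$. Assume inductively that $m'\le C_2R^{-c_2\delta}$. For $q$ larger than a fixed constant, this gives $m'^{1/p}\le R^{-c_1/q}\le x$. By \eqref{rec}, $m\le(2x)^{p'}\le x^{p'/2}\le C_2R^{-c_2}$, which closes the induction.
\end{proof}

The next lemma says that a Fourier transform which nearly attains its trivial bound has only one peak.

\begin{lemma}\label{lem:peak}
Let $Z$ be either the map $Y:\R^n\to\R^d$ or the identity map of $\R^d$. Let $g$ be integrable on the domain of $Z$, and put $H(X)=\int e^{iX\cdot Z}g$. Suppose that the integral of $\min(|g|,L)$ over the ball of radius $L$ about $0$ is at least $1/L$. Then
\[|H(X)|+|H(X')|\le2\norm g_1-c_L\min(1,|X-X'|^2).\]
\end{lemma}

\begin{proof}
For a suitable real $\varphi$,
\[\norm g_1-|H(X)|=\tfrac12\int\big|e^{iX\cdot Z}\operatorname{sgn}g-e^{i\varphi}\big|^2|g|,\]
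and likewise for $X'$. By the triangle inequality,
\[4\big(2\norm g_1-|H(X)|-|H(X')|\big)\ge\inf_\varphi\int|e^{iP}-e^{i\varphi}|^2|g|,\qquad P=(X-X')\cdot Z.\]
Put $\varrho=|X-X'|$. After a rotation, $P$ is a polynomial of degree at most two in the first coordinate, whose nonconstant coefficients have total size comparable to $\varrho$. On $[-L,L]$ its derivative exceeds $\delta\varrho$ in modulus outside a set of measure $O_L(\delta)$, and its range has length $O_L(\varrho)$. So the part of the ball where $|e^{iP}-e^{i\varphi}|\le\delta^2\min(1,\varrho)$ has measure $O_L(\delta)$. Take $\delta$ small in terms of $L$.
\end{proof}

Write $f=|f|e^{i\eps\theta}$ with $|\eps\theta|\le\pi$. For $\norm f_p=1$, put
\[u=\E f,\qquad U(\xi)=u(\eps\xi),\qquad \lambda=\int|U|^qd\xi=q^{d/2}K^q.\]

\begin{proposition}\label{prop:conv}
The density $a_*$ maximizes $\Lambda$. Given any sequence $p\to1$ and corresponding extremizers $f$, one can pass to a subsequence and apply symmetries so that $\norm f_p=1$ and, for some fixed $\eta>0$ and $q_1<\infty$,
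\begin{gather}
|f|\le Ce^{-c\min(q,|Y|^2)},\qquad\int|f|^{1-\eta}\le C,\qquad|\theta|\le C\br Y,\label{fb}\\
|U|^q\le Ce^{-c\min(q,|\xi|^2)},\qquad\norm u_{q_1}\le C.\label{Ub}
\end{gather}
Moreover $\lambda\to\Lambda(a_*)$ and, locally uniformly, $|f|\to a_*$, $\theta\to0$, and $|U|^q/\lambda$ tends to the centered Gaussian density with covariance $\Sigma^{-1}$.
\end{proposition}

The bounds in \eqref{fb} and \eqref{Ub} imply, respectively,
\begin{equation}\label{far}
\int_{|Y|>\sqrt q}|f|^{1-\eta/2}\,dy\le Ce^{-cq},\qquad\int_{|\xi|>\sqrt q}|U|^{q/2}\,d\xi\le Ce^{-cq}.
\end{equation}
These regions will therefore be negligible, and dominated convergence applies on their complements.

\begin{proof}
By Lemma~\ref{lem:tail} and H\"older's inequality on dyadic annuli,
\[\int\big(|f|^{1-\eta}+|f|^{1+\eta}\big)\le C\]
for a fixed small $\eta$. Hence $\norm u_{q_1}\le C$ with $q_1=\beta(1+\eta)'$. Since $|x-x^p|\le Cq^{-1}(x^{1-\eta}+x^{1+\eta})$ for $x\ge0$, we also have $\norm f_1=1+O(1/q)$.

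Modulate $f$ so that $|u|$ is largest at $0$ and $u(0)>0$. Lemma~\ref{lem:peak} gives $|u(X)|\le\norm f_1-c\min(1,|X|^2)$, which proves \eqref{Ub}. Thus $\int|U|^{q/2}\le C$. With \eqref{lower}, this gives $c\le\lambda\le CU(0)^{q/2}$, so $U(0)=1+O(1/q)$.

Put $F=\lambda^{-1}|U|^{q-2}U$. The Euler-Lagrange equation reads
\[|f|^{p-2}f=G(Y):=\int e^{i\eps\xi\cdot Y}F(\xi)\,d\xi.\]
From $x^{q-1}-x^q\le Cq^{-1}x^{q/2}$ we get $\norm F_1\le1+C/q$. Lemma~\ref{lem:tail} provides a point $y_0$ in a fixed ball with $|f(y_0)|\ge c$, and there $|G|\ge1-C/q$. Lemma~\ref{lem:peak} applies to $F$ and yields
\[|G(Y)|\le1+C/q-c\min\big(1,\eps^2|Y-Y(y_0)|^2\big).\]
Since $|f|=|G|^{p'-1}$, this is the first bound in \eqref{fb}. It follows that $U(\xi)=1+O(\eps\br\xi)$, and then that
\[G(Y)-1=\int F\,\big(e^{i\eps\xi\cdot Y}-\overline U\big)\,d\xi=O(\eps\br Y).\]
Hence $|\theta|\le C\br Y$. Likewise $U=|U|e^{i\eps\Theta}$ with $|\Theta|\le C\br\xi$.

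For a real random variable $V$ with bounded third absolute moment,
\begin{equation}\label{taylor}
\Ex e^{i\eps V}=\exp\big(i\eps\Ex V-\tfrac12\eps^2\Var V+O(\eps^3)\big).
\end{equation}
Consider the probability measure proportional to $|f|\,dy$ on $\{|Y|\le\sqrt q\}$. Pass to a subsequence along which the first and second moments of $(\theta,Y)$ converge, as do $\norm f_1^q$ and $\norm F_1^{p'}$. Let $Y_\infty$ and $\Sigma_\infty$ be the limiting mean and covariance of $Y$. Apply \eqref{taylor} with $V=\theta-\xi\cdot Y$, and recall that $U(0)=\max|U|$. We obtain, locally uniformly,
\[\Theta\to-\xi\cdot Y_\infty,\qquad|U|^q\to\big(\lim U(0)^q\big)\,e^{-\xi\cdot\Sigma_\infty\xi/2}.\]
By \eqref{Ub}, $\Sigma_\infty$ is invertible. Now apply \eqref{taylor} to $G$, with $V=\Theta+\xi\cdot Y$ and the measure proportional to $|F|\,d\xi$ on $\{|\xi|\le\sqrt q\}$. This gives, locally uniformly, $\theta\to0$ and
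\[|f|\to a:=c\exp\big(-\tfrac1{2\beta}(Y-Y_\infty)\cdot\Sigma_\infty^{-1}(Y-Y_\infty)\big).\]
By dominated convergence, $a\in\mathcal P$, $\Sigma_a=\Sigma_\infty$, and
\[q(\norm f_1-1)=q\int(|f|-|f|^p)\to\beta h(a).\]
Since $\theta\to0$, \eqref{taylor} now gives $U(0)^q\to e^{\beta h(a)}$, and therefore $\lambda\to\Lambda(a)$. By \eqref{lower}, $a$ maximizes $\Lambda$. By Proposition~\ref{prop:limit}, a fixed translation and dilation turn $a$ into $a_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix a nonzero, nonnegative radial $\chi_0\in C_c^\infty(\R^n)$, and put $\chi=\chi_0\psi_*$. Call a sequence as in Proposition~\ref{prop:conv} \emph{normalized} if, in addition,
\begin{equation}\label{gauge}
\int\chi|f|=\int\chi a_*,\qquad\int_{|y|<1}\theta\,dy=0,\qquad\int_{|y|<1}\theta\,Y\,dy=0.
\end{equation}

These conditions can be arranged. The maps
\[(y_0,\varrho)\mapsto\int\chi(y)\varrho^{n/p}|f(\varrho y+y_0)|\,dy\]
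converge in $C^1$ near $(0,1)$. The derivative of their limit at $(0,1)$ is the invertible matrix $\Ex[\chi_0\,\psi_*\otimes\psi_*]$. So the first condition is met by some $(y_0,\varrho)\to(0,1)$. The others are then met by multiplying $f$ by $e^{-i\eps(c_0+c\cdot Y)}$ for suitable $(c_0,c)\to0$. The conclusions of Proposition~\ref{prop:conv} are unaffected.

It suffices to prove that \emph{two normalized sequences with the same exponents eventually coincide}. Indeed, extremizers exist \cite{stovall}, and uniqueness for $p$ near $1$ follows by contradiction. If $f$ is a normalized sequence, then so are $\bar f$ and $f\circ O$, for any sequence $O$ in $O(n)$. Hence $f$ is eventually real and radial. The convergence statements follow from Proposition~\ref{prop:conv}, \eqref{fb} and \eqref{far}.

Suppose then that $f\ne\tilde f$ along two normalized sequences. Let $\omega,\tilde\omega$ be their phases. Let $M$ and $M_0$ be the larger and the smaller of $|f|,|\tilde f|$. Define $N>0$, and real functions $\rho,\mu,g_1,g_2$, by
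\begin{gather*}
\rho=\frac{|f|-|\tilde f|}N,\qquad\mu=\frac{M_0|\omega-\tilde\omega|}{\eps N},\qquad\int M^{p-2}(\beta\rho^2+\mu^2)=1,\\
\frac{f-\tilde f}N=g_1+i\eps g_2.
\end{gather*}
Since $q(p-1)\ge\beta$, Lemma~\ref{lem:two} gives
\begin{equation}\label{one}
1\le\frac1{\lambda N^2}\int\max(|U|,|\tilde U|)^{q-2}\Big(q^2(|U|-|\tilde U|)^2+q|U-\tilde U|^2\Big)d\xi.
\end{equation}
Pass to a subsequence along which $\rho/a_*\rightharpoonup\psi_1$ and $(\theta-\tilde\theta)/N\rightharpoonup\psi_2$ weakly in $L^2_{\rm loc}$. Then
\begin{equation}\label{lsc}
\beta\Ex\psi_1^2+\Ex\psi_2^2\le1.
\end{equation}

We have $f-\tilde f=(|f|-|\tilde f|)\omega'+M_0(\omega-\tilde\omega)$, where $\omega'$ is the phase of the function with larger modulus. With $\varsigma=|\theta|+|\tilde\theta|$, it follows that
\begin{equation}\label{gs}
q|g_1-\rho|\le|\rho|\varsigma^2+\mu\varsigma,\qquad|g_2|\le|\rho|\varsigma+\mu,
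\end{equation}
and that $g_1\rightharpoonup a_*\psi_1$ and $g_2\rightharpoonup a_*\psi_2$ locally.

By Cauchy--Schwarz, \eqref{fb} and \eqref{far}, the function $(|\rho|+\mu)(1+|\log M|)$ has integral $O(e^{-cq})$ over $\{|Y|>\sqrt q\}$, and has bounded moments of every order over the complement. Also $\varsigma\le C\min(\br Y,\sqrt q)$, and $\varsigma\to0$ locally uniformly. These facts justify each passage to the limit in the $y$ integrals below.

Since $\norm f_p=\norm{\tilde f}_p$, we have $\int\rho D=0$, where
\[D=\frac{|f|^p-|\tilde f|^p}{|f|-|\tilde f|}\in[M^{p-1},pM^{p-1}].\]
Here $|q(D-1)|\le C(1+|\log M|)$, and $q(D-1)\to\beta(1+\log a_*)$ locally uniformly. Thus $q\int\rho\to-\beta\Ex[\psi_1(1+\log a_*)]$. In particular $\Ex\psi_1=0$. By \eqref{gibbs} and \eqref{gs},
\begin{equation}\label{mass}
q\int g_1\to\tfrac12\Ex[\psi_1|W|^2].
\end{equation}

Multiply $U$ and $\tilde U$ by $e^{i\eps\xi\cdot\bar Y}$, which does not change \eqref{one}. With $\zeta=\Sigma^{1/2}\xi$, we then have
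\[V:=\frac{U-\tilde U}N=\int e^{-i\eps\zeta\cdot W}(g_1+i\eps g_2)\,dy.\]
Taylor expansion and \eqref{mass} give, for each $\xi$,
\begin{align*}
q\Re V&\to L_1:=\tfrac12\Ex\big[\psi_1(|W|^2-(\zeta\cdot W)^2)\big]+\Ex[\psi_2\,\zeta\cdot W],\\
\eps^{-1}\Im V&\to L_2:=\Ex\psi_2-\Ex[\psi_1\,\zeta\cdot W].
\end{align*}
The two left sides are $O(\br\xi^2)$ and $O(\br\xi)$, and $\norm V_\infty\le C$. Moreover $U\to1$, and $\eps^{-1}\Im U$ is $O(\br\xi)$ and tends to zero. The same holds for $\tilde U$. Therefore
\[\frac qN\big(|U|^2-|\tilde U|^2\big)=q\Re\big(V\,\overline{(U+\tilde U)}\big)\to2L_1,\]
with the bound $O(\br\xi^2)$.

By \eqref{Ub}, \eqref{far} and dominated convergence, the right side of \eqref{one} tends to the mean of $L_1^2+L_2^2$ for a standard normal vector $\zeta$. That is,
\begin{equation}\label{last}
1\le\tfrac12|\Ex\psi_1W\otimes W|^2+|\Ex\psi_1W|^2+(\Ex\psi_2)^2+|\Ex\psi_2W|^2.
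\end{equation}
Together with \eqref{lsc}, this gives
\[\Q(\psi_1)+\big(\Ex\psi_2^2-(\Ex\psi_2)^2-|\Ex\psi_2W|^2\big)\le0.\]
Both summands are nonnegative, by Lemma~\ref{lem:hess} and Bessel's inequality. So $\psi_1$ is a combination of the components of $\psi_*$, and $\psi_2$ is an affine function of $Y$. But \eqref{gauge} gives $\Ex[\chi\psi_1]=0$, and makes $\psi_2$ orthogonal to $1$ and $Y$ on the unit ball. Hence $\psi_1=\psi_2=0$, contradicting \eqref{last}.
\end{proof}

\section{The case of even $q$}\label{sec:even}

We prove Theorem~\ref{thm:decay}. Let $q=2k$; then $k\ge2$. As in \cite{foschi}, Fourier inversion gives
\[\int\prod_{i\le k}\E g_i\prod_{i>k}\overline{\E g_i}\,dX=\int\prod_{i\le k}g_i(y_i)\prod_{i>k}\overline{g_i(y_i)}\,d\mu,\]
where $\mu$ is the positive measure
\[d\mu=(2\pi)^d\,\delta\Big(\sum_{i\le k}Y(y_i)-\sum_{i>k}Y(y_i)\Big)dy_1\cdots dy_{2k}.\]
Consequently $\int\prod_i|g_i(y_i)|\,d\mu\le K_p^q\prod_i\norm{g_i}_p$, and $|f|$ is an extremizer whenever $f$ is.

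\medskip\noindent{\bf The upper bound.}
On the support of $\mu$ we have $|y_{2k}|^2\le\sum_{i\le k}|y_i|^2$. Since $k^{1-\alpha/2}=p-1$, it follows that
\[(p-1)|y_{2k}|^\alpha\le\sum_{i\le k}|y_i|^\alpha,\qquad\max_{i\le k}|y_i|\ge|y_{2k}|/\sqrt k.\]
Because $p-1<1$, the first inequality persists when $|y|^\alpha$ is replaced by $w(y)=\min(|y/R|^\alpha,L)$, for any $R>0$ and $L\ge0$.

Let $f$ be critical with $\norm f_p=1$, and put $X(L)=\norm{e^wf}_{L^p(|y|>R)}$. Test \eqref{EL} with $g=e^{pw}f\,\mathbf 1_{|y|>R}$, and distribute the factor $e^{(p-1)w(y_{2k})}$ among $y_1,\dots,y_k$. Since $w\le1$ for $|y|\le R$, we obtain
\[X^{p-1}\le C(X+\delta_R)(X+e)^{k-1},\qquad\delta_R=e\norm f_{L^p(|y|>R/\sqrt k)},\]
with $C$ independent of $R$ and $L$. As $p-1<1$, there is a small $X_0>0$ at which this inequality fails for all large $R$. Fix such an $R$ with $X(0)<X_0$. The function $X(L)$ is continuous, so $X(L)<X_0$ for all $L$. Letting $L\to\infty$ gives $e^{|y/R|^\alpha}f\in L^p$.

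\medskip\noindent{\bf The lower bound.}
Let $n\ge2$. We may assume that the extremizer $f$ is nonnegative. In the variables $y=y_{2k}$ and $z_i=y_i-y$, equation \eqref{EL} becomes
\begin{equation}\label{pos}
f(y)^{p-1}=c\int\prod_{i=1}^{2k-1}f(y+z_i)\,d\nu(z).
\end{equation}
To describe $\nu$, put $D=n(k-1)$. Consider the subspace defined by $\sum_{i\le k}z_i=\sum_{k<i<2k}z_i$, which has dimension $2D$. On it, the form $P=\sum_{i\le k}|z_i|^2-\sum_{k<i<2k}|z_i|^2$ has signature $(D,D)$, as one sees by subtracting from all the $y_i$ the common mean of the two groups. The measure is $\nu=\delta(P)\,dz$. It is homogeneous of degree $2D-2$, and has a smooth positive density on the cone $\{P=0\}\setminus\{0\}$, which has dimension $2D-1$.

Each $z_i$ is a submersion on this cone outside a linear subspace of dimension $n<2D-1$. So the $z_i$ have absolutely continuous distributions under the restriction of $\nu$ to any compact set. If $\nu$ is so restricted and $f$ is truncated from above, the right side of \eqref{pos} is continuous in $y$, by continuity of translation in $L^1$. By monotone convergence, the full right side is lower semicontinuous. Modifying $f$ on a null set, we may assume that $f$ is lower semicontinuous and that \eqref{pos} holds everywhere.

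Put $R_j=(1-k^{-1/2})^{-1}+k^{j/2}$, so that $R_j/\sqrt k+1=R_{j-1}$. Since $f$ is bounded below on some ball, after a translation and dilation we have $f\ge c$ on $\{|y|\le R_0\}$. Put $\iota_j=\inf_{|y|\le R_j}\min(f,1)$.

Let $1\le|y|\le R_j$ with $j\ge1$. Because $n\ge2$, there are unit vectors $e_1,\dots,e_k$ whose sum is $\sqrt k\,y/|y|$. The configuration
\[y_i=|y|e_i/\sqrt k\quad(i\le k),\qquad y_i=0\quad(k<i<2k),\qquad y_{2k}=y\]
defines a point $z$ of the cone with $|z|$ comparable to $|y|$. By homogeneity, the unit neighborhood of this point has $\nu$-measure at least $c/|y|$. So \eqref{pos} gives $f(y)^{p-1}\ge cR_j^{-1}\iota_{j-1}^k$. Hence
\[\log\frac1{\iota_j}\le\frac k{p-1}\log\frac1{\iota_{j-1}}+Cj.\]
Since $k/(p-1)=k^{\alpha/2}$, iteration gives $\log(1/\iota_j)\le Ck^{j\alpha/2}\le CR_j^\alpha$. Thus $f\ge ce^{-C|y|^\alpha}$. A bound of this form survives translations and dilations, so the proof is complete. \qed

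\begin{thebibliography}{99}

\bibitem{beckner} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.

\bibitem{BC} S.~Bobkov and G.~Chistyakov, \emph{Entropy power inequality for the R\'enyi entropy}, IEEE Trans. Inform. Theory 61 (2015), 708--714.

\bibitem{COS} E.~Carneiro, L.~Oliveira and M.~Sousa, \emph{Gaussians never extremize Strichartz inequalities for hyperbolic paraboloids}, Proc. Amer. Math. Soc. 150 (2022), 3395--3403.

\bibitem{CQ} M.~Christ and R.~Quilodr\'an, \emph{Gaussians rarely extremize adjoint Fourier restriction inequalities for paraboloids}, Proc. Amer. Math. Soc. 142 (2014), 887--896.

\bibitem{EHL} M.~B. Erdo\u gan, D.~Hundertmark and Y.-R. Lee, \emph{Exponential decay of dispersion managed solitons for vanishing average dispersion}, Math. Res. Lett. 18 (2011), 11--24.

\bibitem{foschi} D.~Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007), 739--774.

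\bibitem{GN} F.~Gon\c calves and G.~Negro, \emph{Local maximizers of adjoint Fourier restriction estimates for the cone, paraboloid and sphere}, Anal. PDE 15 (2022), 1097--1130.

\bibitem{GNO} F.~Gon\c calves, G.~Negro and D.~Oliveira e Silva, \emph{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{HS} D.~Hundertmark and S.~Shao, \emph{Analyticity of extremizers to the Airy--Strichartz inequality}, Bull. Lond. Math. Soc. 44 (2012), 336--352.

\bibitem{HZ} D.~Hundertmark and V.~Zharnitsky, \emph{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{stovall} B.~Stovall, \emph{Extremizability of Fourier restriction to the paraboloid}, Adv. Math. 360 (2020), 106898; arXiv:1804.03605.

\end{thebibliography}
\end{document}
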